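\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{center}
{\large Conservation laws of the asymmetric eight-vertex model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We locate the integrable manifolds of the asymmetric eight-vertex model without assuming a Yang-Baxter equation or a form for the conserved operator. The weights are arbitrary positive numbers for which an associated elliptic curve does not degenerate. We prove that the row and the column transfer matrices both commute with a non-trivial few-body operator if and only if the weights are symmetric or free-fermionic. The operator may couple any fixed number of spins, at any distances and with site-dependent coefficients. The proof also gives a finite test that excludes such operators for sixteen-vertex models with complex weights.
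\end{abstract}
\bigskip

The eight-vertex model on the square lattice is a standard testing ground for exact methods in statistical mechanics \cite{BA}. Its asymmetric version has six Boltzmann weights $a_\pm,b_\pm,c,d$. On a ring of $N$ sites the row-to-row transfer matrix is
\begin{equation}\label{T}
T={\rm Tr}\,[\cL_N\cdots\cL_1],
\end{equation}
where the trace is over the two-dimensional auxiliary space of
\begin{equation}\label{L}
\cL_j=\begin{pmatrix}
a_+\sigma_j^+\sigma_j^-+b_+\sigma_j^-\sigma_j^+ & d\sigma_j^++c\sigma_j^-\\
c\sigma_j^++d\sigma_j^- & b_-\sigma_j^+\sigma_j^-+a_-\sigma_j^-\sigma_j^+
\end{pmatrix}.
\end{equation}
The column-to-column transfer matrix $\tilde T$ is obtained by exchanging $b_+$ and $b_-$. There are two classical solvable manifolds,
\begin{equation}\label{FF}
F\equiv a_+a_-+b_+b_--c^2-d^2=0
\end{equation}
and
\begin{equation}\label{SY}
a_+=a_-,\qquad b_+=b_- .
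\end{equation}

The first is the free-fermion model of Fan and Wu \cite{FW}. Krinsky \cite{KR} showed that its transfer matrix commutes with a nearest-neighbour $XY$ Hamiltonian in a transverse field. The second was solved by Baxter \cite{BA}, after Sutherland \cite{SU} had shown that its transfer matrix commutes with an $XYZ$ Hamiltonian. Barouch and Kasteleyn looked for further cases by trying Hamiltonians of Heisenberg type, see \cite{KA,GM}. Galleas and Martins \cite{GM} studied instead the star-triangle relations among three operators of the form (\ref{L}). Leaving aside pseudo one-dimensional models, they concluded that these relations force (\ref{FF}) or (\ref{SY}). Wider classes of $4\times4$ solutions of the Yang-Baxter equation are classified in \cite{KI,KS,CL,LP}.

All these works fix the size of the unknown object in advance. They leave room for a conserved operator of longer range, such as one produced by a larger $R$-matrix. Level statistics \cite{MA} suggest that there is none. Proofs valid for every range are known for quantum chains, starting with Shiraishi's theorem on the $XYZ$ chain in a field \cite{SH,SC}, and they have recently been given for the cubic Ising model \cite{I1,I2}. The results on chains do not apply to $T$, because away from the solvable manifolds no chain is known to commute with it. We are not aware of a previous proof for the model (\ref{T}), and the aim of this note is to give one.

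We call an operator \emph{$k$-body} if it is a linear combination of products of Pauli matrices on at most $k$ sites each. As in \cite{I2}, these sites may be arbitrarily far apart. The coefficients are arbitrary complex numbers. The operator has \emph{range $k$} if each product lies within $k$ consecutive sites. It is convenient to study the relation
\begin{equation}\label{Q}
Q'\,T=T\,Q ,
\end{equation}
which contains the conservation laws as the case $Q'=Q$. We take the weights positive and require that
\begin{equation}\label{NS}
\sqrt{a_+a_-}\pm\sqrt{b_+b_-}\pm c\pm d\neq0
\end{equation}
for all choices of signs. Our main result is the following.

\medskip
\emph{Let $k\ge2$ and $N\ge3^{k+1}$. Eq.~(\ref{Q}) has a solution in $k$-body operators, not both scalar, if and only if}
\begin{equation}\label{MAIN}
F=0\qquad\mbox{\emph{or}}\qquad a_+b_+=a_-b_- .
\end{equation}
\emph{Moreover, $T$ and $\tilde T$ each commute with a non-scalar $k$-body operator if and only if the weights lie on (\ref{FF}) or (\ref{SY}). For operators of range $k$ both statements hold as soon as $N>3k+3$.}
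\medskip

On (\ref{FF}) and (\ref{SY}) the required operators are the Hamiltonians of \cite{KR,SU}. If $a_+b_+=a_-b_-$ we can write $a_\pm=ae^{\pm\eta}$ and $b_\pm=be^{\mp\eta}$. Then $T=GT_0G$, where $G=\prod_je^{\eta\sigma^z_j/2}$ and $T_0$ has symmetric weights. If $H$ is the $XYZ$ Hamiltonian commuting with $T_0$, the pair $Q=G^{-1}HG$, $Q'=GHG^{-1}$ solves (\ref{Q}). In the other direction, suppose that $F\ne0$ and that (\ref{MAIN}) holds for both $T$ and $\tilde T$. Then $a_+b_\pm=a_-b_\mp$, which gives (\ref{SY}). It therefore remains to prove that (\ref{MAIN}) is necessary.

For the moment let $\cL$ be any complex $4\times4$ matrix. With the auxiliary vector $u(x)=(1,x)^t$ we define
\begin{equation}\label{P}
\ell(x,y)=(-y,1)\,\cL\,u(x),\qquad P(x,y)=\det\ell(x,y),
\end{equation}
where $\ell$ is a $2\times2$ matrix acting on one site. The biquadratic equation $P=0$ defines a curve $\Gamma\subset\PP^1\times\PP^1$. This is Krichever's vacuum curve \cite{KI}, which goes back to Baxter's pair propagation through a vertex \cite{BA}. We assume that $\Gamma$ is non-singular, so that it is an elliptic curve on which $x$ and $y$ have degree two. Let $\Delta_+(x)$ be the discriminant of $P$ with respect to $y$, and $\Delta_-(y)$ the discriminant with respect to $x$. Let $\cB_+$ and $\cB_-$ be the corresponding sets of four branch points.

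When $(x,y)\in\Gamma$ we call $y$ a successor of $x$, and $x$ a predecessor of $y$. A path of length $n$ is a sequence $x_0,\ldots,x_n$ in which each term is a successor of the previous one. We say that $\Gamma$ is \emph{free} if, for every $n$, the $2^n$ paths leaving a generic point have distinct end points. We shall show first that freeness excludes non-scalar solutions of (\ref{Q}), and then that $\Gamma$ is free whenever (\ref{MAIN}) fails.

A generic $x$ has two distinct successors, which are the eigenvalues of the pencil $\ell(x,\cdot)$. The corresponding null vectors $\phi$ satisfy
\begin{equation}\label{VAC}
\cL\,[u(x)\otimes\phi(x,y)]=u(y)\otimes\psi(x,y).
\end{equation}
The two vectors $\phi$ form a basis, and so do the two vectors $\psi$. Their directions are thus non-constant rational functions on $\Gamma$, and they take infinitely many values. For a path $w$ from $x$ to $x_w$, let $\Phi_w$ and $\Psi_w$ be the tensor products of these vectors along $w$. The dual bases $\Phi^w$ and $\Psi^w$ are the products of the one-site dual vectors. Iterating (\ref{VAC}) gives
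\begin{equation}\label{PATH}
\cL_n\cdots\cL_1\,u(x)=\sum_w u(x_w)\otimes|\Psi_w\rangle\langle\Phi^w| .
\end{equation}

We also need the injectivity property familiar from matrix product states \cite{FN}. To \emph{contract} some sites means to apply a linear functional to the operators on those sites. Contracting the site of $\cL$ in all possible ways gives a space $S$ of $2\times2$ auxiliary matrices. Its orthogonal complement $S^\perp$ for the trace form contains no matrix of rank one. Otherwise $\ell$ would vanish at a point, and $\Gamma$ would be singular there. Hence $\dim S^\perp\le1$ and $\dim S\ge3$. A matrix $Z\neq0$ orthogonal to all products of two elements of $S$ would satisfy $ZS\subset S^\perp$. For invertible $Z$ this contradicts the dimensions, and for $Z$ of rank one $ZS$ contains a matrix of rank one. Since $S$ also contains an invertible matrix, any product of two or more consecutive $\cL_j$ can be contracted to an arbitrary $2\times2$ matrix.

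We begin with an open chain of $n$ sites. A \emph{string} is a product of matrices $\sigma^x,\sigma^y,\sigma^z$ on a non-empty set of sites, and its \emph{span} is the smallest interval containing these sites. Put $M=\cL_n\cdots\cL_1$ and consider a relation
\begin{equation}\label{OPEN}
\sum_{\mu,\nu=1}^2\left(Q'_{\mu\nu}M_{\mu\nu}-M_{\mu\nu}Q_{\mu\nu}\right)=0
\end{equation}
with arbitrary operators $Q_{\mu\nu}$ and $Q'_{\mu\nu}$. We claim the following.

\medskip
(I) \emph{Let $\Gamma$ be free. Among the spans of the strings occurring in the $Q_{\mu\nu}$ and $Q'_{\mu\nu}$, each one that is maximal for inclusion contains one of the sites $1,2,n-1,n$.}
\medskip

Suppose that $[i,j]$ is a maximal span with $3\le i\le j\le n-2$. Fix $\mu,\nu$, and let $q$ and $q'$ be the parts of $Q_{\mu\nu}$ and $Q'_{\mu\nu}$ with exactly this span. We shall show that both vanish, which is a contradiction. Contract the sites outside $[i,j]$ so that
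\begin{equation}
\cL_n\cdots\cL_{j+1}\to e_\mu v,\qquad \cL_{i-1}\cdots\cL_1\to u\,e_\nu^t .
\end{equation}
Here $e_1,e_2$ is the auxiliary basis, and the functionals are chosen to depend linearly on the row vector $v$ and the column vector $u$.

First let $i<j$. Take $u=u(x)$ with $x$ generic, and two paths $w,w'$ of length $j-i$ from $x$ whose first steps differ. On the sites $i,\ldots,j-1$ take the matrix element of (\ref{OPEN}) between $\langle\Psi^{w'}|$ and $|\Phi_w\rangle$. By (\ref{VAC}) at the site $i$, the scalar terms and the strings that start after $i$ give zero. By maximality, every remaining string has span $[i,j]$ or ends before $j$. Those that end before $j$ add up to $v\cL_jm$, where the auxiliary vector $m$ does not depend on $v$. Using (\ref{PATH}) we obtain
\begin{equation}\label{ONE}
\hat q'\,\cL_ju(x_w)-\cL_ju(x_{w'})\,\hat q+\cL_jm=0,
\end{equation}
where $\hat q=\langle\Phi^{w'}|q|\Phi_w\rangle$ and $\hat q'=\langle\Psi^{w'}|q'|\Psi_w\rangle$ are traceless operators on the site $j$. Freeness gives $x_w\ne x_{w'}$, so we may write $m=m_1u(x_w)-m_2u(x_{w'})$. Then (\ref{ONE}) becomes
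\begin{equation}\label{TWO}
(\hat q'+m_1)\,\cL_ju(x_w)=\cL_ju(x_{w'})\,(\hat q+m_2).
\end{equation}
Apply (\ref{TWO}) to $\phi(x_w,y)$ and take the component along $\psi(x_{w'},y')$. The left side is a matrix element of $\hat q'+m_1$ times $u(y)$. The right side is a matrix element of $\hat q+m_2$ times $u(y')$. Freeness gives $y\neq y'$ for all four choices of successors, so all these matrix elements vanish. Being traceless, $\hat q$ and $\hat q'$ are zero.

This holds for all $w,w'$ with different first steps. Thus $q$ preserves the subspace in which the site $i$ is in the state $\phi(x,y)$. As there are infinitely many such directions, $q$ acts trivially on the site $i$, and so $q=0$. The same reasoning with $\psi$ gives $q'=0$.

Now let $i=j$. All strings with a different span lie entirely on one side of $i$, so the contraction yields
\begin{equation}\label{SITE}
(q'-U)\,\cL=\cL\,(q+V)
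\end{equation}
with auxiliary matrices $U$ and $V$. Exponentiating, we get $e^{tq'}\cL e^{-tq}=e^{tU}\cL e^{tV}$. The pair of M\"obius maps $(e^{tV},e^{-tU})$ therefore preserves $\Gamma$. By continuity in $t$ these maps fix each point of $\cB_+$ and $\cB_-$ respectively, so $U$ and $V$ are scalars. Now (\ref{SITE}) shows that every $\phi$ is an eigenvector of $q$, whence $q=0$. It then shows that every $\psi$ is an eigenvector of $q'$, whence $q'=0$. This proves (I).

We now return to the ring, still with $\Gamma$ free, and suppose that some string occurs in a solution $Q,Q'$ of (\ref{Q}). Let $p(h)$ be the largest number of sites at mutual distances greater than $h$ that belong to a single such string. There is an integer $h\ge0$ with
\begin{equation}\label{SCALE}
p(h)=p(3h+6)\equiv p,\qquad N>3h+6 .
\end{equation}
For range $k$ we take $h=k-1$. For $k$-body operators consider $h_i=3^{i+1}-3$, which satisfies $h_{i+1}=3h_i+6$. The integers $p(h_0)\ge\cdots\ge p(h_k)$ lie between $1$ and $k$, so two consecutive ones are equal.

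Choose a string $\Sigma$ containing sites $j_1,\ldots,j_p$ at mutual distances greater than $3h+6$. We suppose that it occurs in $Q$, the other case being identical. Let $I_l$ be the interval of radius $h+2$ around $j_l$. The gaps between these intervals have at least $h+2$ sites. Consider any string of $Q$ or $Q'$ that meets all the $I_l$, and choose one of its sites in each. By (\ref{SCALE}) all its sites are within distance $h$ of the chosen ones. As the choice was arbitrary, its part in each $I_l$ has diameter at most $h$.

Let $M_l$ be the product of the $\cL_j$ over $I_l$, and let $\Sigma_l$ be the part of $\Sigma$ in $I_l$. Consider the products $M_l\Pi$ and $\Pi M_l$, where $\Pi$ is the identity or a string of diameter at most $h$ in $I_l$. No entry of $M_l\Sigma_l$ is a linear combination of entries of the other products. Such a relation would have a maximal span containing $j_l$, which is too short to reach the two outer sites at either end, contrary to (I). Hence some contraction of $I_l$ sends $M_l\Sigma_l$ to a non-zero matrix and all the other products to zero.

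Apply these $p$ contractions to (\ref{Q}). A surviving term must come from a string of $Q$ that agrees with $\Sigma$ on every $I_l$. That string has no site in the gaps, so it is $\Sigma$ itself. The gaps can be contracted to arbitrary matrices, which we choose so that the trace is non-zero. The coefficient of $\Sigma$ must then vanish, a contradiction. We conclude that \emph{for a free curve and $N$ as in the main result, all solutions of (\ref{Q}) that are $k$-body, or of range $k$, are scalar.}

Freeness is a condition on paths of every length, and our next task is to reduce it to finitely many checks. Take $x_0$ transcendental and put $K_n=\C(x_0,\ldots,x_n)$ along a path. These fields form a recursive tower of the kind studied in \cite{HP,KM}, with $K_{n+1}=K_n(\sqrt{\Delta_+(x_n)})$. The degree of $K_n$ over $\C(x_i)$ is the same for all $0\le i\le n$. If it equals $2^n$, all paths of length $n$ from $x_0$ are Galois conjugate. We call $\Gamma$ \emph{transitive} if this holds for every $n$. We also define the rational functions
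\begin{equation}
R_+(x)=\Delta_+(y_1)\Delta_+(y_2),\qquad R_-(x)=\Delta_-(z_1)\Delta_-(z_2),
\end{equation}
where $y_1,y_2$ are the successors and $z_1,z_2$ the predecessors of $x$.

\medskip
(II) \emph{If none of the five functions $\Delta_+\Delta_-$, $R_\pm$, $R_\pm\Delta_\mp$ is a square in $\C(x)$, then $\Gamma$ is transitive and free.}
\medskip

We prove three assertions together by induction on $n$, for every non-zero rational function $f$:
\begin{itemize}
\item $K_n$ has degree $2^n$ over $\C(x_0)$.
\item If $f(x_0)$ is a square in $K_n$, then $f$ or $f\Delta_+$ is a square in $\C(x)$.
\item If $f(x_n)$ is a square in $K_n$, then $f$ or $f\Delta_-$ is a square in $\C(x)$.
\end{itemize}
They are clear for $n\le1$. Assume them up to $n\geq1$. By the third, $\Delta_+(x_n)$ is not a square in $K_n$, so the degree doubles. If $f(x_0)$ is a square in $K_{n+1}$ but not in $K_n$, then $f(x_0)\Delta_+(x_n)$ is a square in $K_n$. Taking the norm to $K_{n-1}$ shows that $R_+(x_{n-1})$ is a square there, which the third assertion forbids. This proves the second assertion for $n+1$. The third follows by reversing the paths.

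If $\Gamma$ were not free, take two distinct paths of minimal length $n$ with the same ends. Their first steps differ and they are conjugate, so $x_1\notin\C(x_0,x_n)$. This field is larger than $\C(x_0)$, because $x_n\notin K_{n-1}$. The Galois closure of a tower of quadratic extensions has a $2$-group as its Galois group. Hence $\C(x_0,x_n)$ contains a quadratic extension of $\C(x_0)$. By the second assertion that extension is $K_1$, a contradiction. This proves (II).

The test (II) does not decide all positive weights, so we need two further facts. Let $\iota_x$ and $\iota_y$ be the involutions of $\Gamma$ that preserve $x$ and $y$ respectively. The first fact was suggested by the theory of tidy subgroups of Willis and M\"oller \cite{WM}, although no result of that theory is used.

\medskip
(III) \emph{If $\Gamma$ is transitive but not free, then $\iota_x$ and $\iota_y$ commute. Moreover $f(y)=g(f(x))$ on $\Gamma$, for some non-constant rational function $f$ and M\"obius map $g$.}
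\medskip

Let $n\ge2$ be the minimal length at which two end points coincide. Let $D(x)$ be the set of the $2^{n-1}$ end points at distance $n-1$ from $x$. By conjugacy, every path of length $n$ shares its ends with a path having the other first step. Hence $D(y_1)=D(y_2)$ for the two successors of $x$. The successors of the points of $D(x)$ are therefore the points of $D(y_1)$, each counted twice. By L\"uroth's theorem the symmetric functions of $D(x)$ generate a field $\C(f(x))$, and we have just seen that it contains those of $D(y_1)$. So $f(y)=g(f(x))$ with $g$ rational. Comparing degrees on $\Gamma$ shows that $g$ has degree one. Its order is infinite, since otherwise the $x_i$ would range over a finite set and the degrees of the $K_i$ would be bounded.

The function $\hat f=f(x)$ on $\Gamma$ is invariant under both involutions. It has at least three critical values, because $\Gamma$ has genus one. The map $g$ cannot permute them, so there is a critical value $z$ for which $g^{-1}(z)$ is not critical. Since $f(y)=g(\hat f)$, the point $z$ is not a critical value of $f$. All critical points of $\hat f$ over $z$ are then fixed by $\iota_x$. If $o$ is one of them, so is $\iota_yo$. Thus $\iota_x$ and $\iota_y\iota_x\iota_y$ both fix $o$. In a flat coordinate $t$ on $\Gamma$ both have the form $t\mapsto{\rm const}-t$, so they coincide. This proves (III).

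\medskip
(IV) \emph{If $\cB_+\ne\cB_-$ and $\Gamma$ is not transitive, then the paths from a generic point visit only finitely many points.}
\medskip

Indeed, $K_2=\C(x_1,\sqrt{\Delta_+(x_1)},\sqrt{\Delta_-(x_1)})$ has degree four and defines a ramified double cover of $\Gamma$. Its genus is thus at least two. Let $n\ge2$ be the last index for which $K_n$ has degree $2^n$. Both successors $x_{n+1}$ lie in $K_n$, and comparing degrees over $\C(x_1)$ gives $\C(x_1,\ldots,x_{n+1})=K_n$. By induction every later segment $(x_i,\ldots,x_{i+n})$ generates $K_n$. Each such segment is therefore the image of $(x_0,\ldots,x_n)$ under an automorphism of $K_n$. A curve of genus at least two has finitely many automorphisms, so (IV) holds for the generic point $x_n$.

We can now apply these facts to the operator (\ref{L}), for which
\begin{equation}
\ell(x,y)=\begin{pmatrix} b_-x-a_+y & c-dxy\\ d-cxy & a_-x-b_+y\end{pmatrix}.
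\end{equation}
After division by $cd$ its determinant is
\begin{equation}\label{CURVE}
P=\alpha x^2+\beta y^2-2\gamma xy-1-x^2y^2,\qquad
\alpha=\frac{a_-b_-}{cd},\quad\beta=\frac{a_+b_+}{cd},\quad\gamma=\frac{F}{2cd}.
\end{equation}
Put $r=\alpha\beta$ and $\kappa=\gamma^2-1-r$. Up to a constant factor,
\begin{equation}
\Delta_+(x)=\alpha x^4+\kappa x^2+\beta,\qquad\Delta_-(x)=\beta x^4+\kappa x^2+\alpha .
\end{equation}
The curve is non-singular when these quartics have simple roots. This means $\gamma^2\ne(1\pm\sqrt r)^2$, which is exactly (\ref{NS}). The failure of (\ref{MAIN}) means $\gamma\neq0$ and $\alpha\ne\beta$, and in particular $\cB_+\neq\cB_-$.

In Appendix A we deduce from (II) and (IV) that $\Gamma$ is then transitive. Suppose that it is not free. By (III), $\iota_x$ induces a M\"obius involution of the $y$ line, which exchanges the two successors $y_1,y_2$ of $x$. Hence $1$, $y_1+y_2$ and $y_1y_2$ are linearly dependent over $\C$. By (\ref{CURVE}) so are $\beta-x^2$, $2\gamma x$ and $\alpha x^2-1$. As $\gamma\ne0$, this forces $\alpha\beta=1$. The two successors of a point then have product $-\alpha$, and its two predecessors have product $-\beta$. The function in (III) therefore obeys
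\begin{equation}
f(-\alpha/x)=f(x)=f(-\beta/x).
\end{equation}
So $f$ is invariant under multiplication of its argument by the positive number $\alpha/\beta\neq1$. It must be constant, a contradiction. Thus $\Gamma$ is free, and the main result is proved.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
weights & $T$ & $\tilde T$\\ \hline
free-fermion or symmetric & yes & yes\\
otherwise, with $a_+b_+=a_-b_-$ & not decided & no\\
otherwise, with $a_+b_-=a_-b_+$ & no & not decided\\
all remaining weights & no & no
\end{tabular}
\caption{Existence of a non-scalar conserved $k$-body operator for $k\ge2$ and $N\ge3^{k+1}$, at positive weights obeying (\ref{NS}).}
\end{table}

Table 1 collects the outcome, which we now compare with earlier work. The alternative (\ref{MAIN}) appears in Eqs.~(17) and (18) of \cite{GM} as a consequence of the star-triangle relations. We find that it does not depend on those relations, and that it is the exact condition for (\ref{Q}) to have a non-scalar few-body solution. When it fails, $T$ commutes with no non-scalar local Hamiltonian on long rings, whatever the size of the $R$-matrix one might use to produce it. Long-range Hamiltonians and few-body ladder operators, $TQ=\lambda QT$, are excluded too. No genericity is assumed beyond the explicit inequality (\ref{NS}). For a sixteen-vertex model with complex weights and non-singular curve, the same conclusions hold whenever the finite test (II) is passed.

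To summarize, under (\ref{NS}) the symmetric and the free-fermion manifolds are the only positive weights with few-body conservation laws in both lattice directions. Three questions remain open. The first concerns the surfaces removed by (\ref{NS}). Some restriction is needed there, since on Kasteleyn's manifold $a_\pm=b_\pm$, $c=d$ \cite{KA} the matrix $T$ commutes with every $\sigma_j^x$. The second concerns the undecided entries of Table 1, where (\ref{Q}) has non-scalar solutions but we have not determined whether one of them has $Q'=Q$. The third concerns operators with an unbounded number of spins, such as other transfer matrices, which our argument does not cover.

\bigskip
\centerline{\bf Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\medskip

Here we prove that a non-singular curve (\ref{CURVE}) with $\alpha,\beta>0$, $\alpha\neq\beta$ and real $\gamma\ne0$ is transitive. Suppose that it is not. The substitution $x_i\to1/x_i$ in a path exchanges $\alpha$ and $\beta$, so we may take $\alpha<\beta$. The substitution $x_i\to(-1)^ix_i$ reverses the sign of $\gamma$, so (IV) applies for both signs.

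We first examine the fixed points $P(t,t)=0$, given by $t^2+t^{-2}=\alpha+\beta-2\gamma$. At such a point
\begin{equation}
\frac{\partial_xP}{2t}=\alpha-\gamma-t^2,\qquad \frac{\partial_yP}{2t}=\beta-\gamma-t^2 .
\end{equation}
These two numbers are different and their product is $(\alpha-\gamma)(\beta-\gamma)-1$. The change $t\to1/t$ exchanges them up to sign, so we may assume that the second is non-zero. A branch $y=\theta(x)$ of $\Gamma$ then fixes $t$. By (IV) it has finitely many iterates, so it has finite order and $\lambda=\theta'(t)$ is a root of unity. Computing $2+\lambda+\lambda^{-1}$ for both signs of $\gamma$, we find that
\begin{equation}\label{TAU}
\tau_\pm=\frac{(\alpha-\beta)^2}{1-(\alpha\mp\gamma)(\beta\mp\gamma)}
\end{equation}
\emph{are algebraic integers with all their conjugates in $[0,4]$.} For later use put $\delta=(\alpha-\beta)^2$ and $\omega=1-r-\gamma^2$. Then
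\begin{equation}\label{SP}
\tau_++\tau_-=\frac{2\delta\omega}{\Omega},\qquad\tau_+\tau_-=\frac{\delta^2}{\Omega},\qquad\Omega=\omega^2-\gamma^2(\delta+4r).
\end{equation}

The point $t$ cannot be real. If it were, we would have $\lambda=\pm1$. The value $-1$ requires $\alpha=\beta$. For the value $1$ the finite-order germ $\theta$ is the identity, and $\Gamma$ would contain the diagonal. Hence $\alpha+\beta+2|\gamma|<2$, which implies $\alpha<1$, $r<1$ and $\kappa<-2\sqrt r$. The polynomial $\beta Z^2+\kappa Z+\alpha$ therefore has real roots $A,B$ with
\begin{equation}\label{AB}
0<A<B,\qquad AB=\alpha/\beta<1,\qquad A+B=-\kappa/\beta .
\end{equation}
The squares of the points of $\cB_-$ are $A,B$, and those of $\cB_+$ are $1/A,1/B$.

Next we use (II). We have $P(x,y)P(x,-y)=y^4W(x^2,y^{-2})$, with the symmetric polynomial
\begin{equation}
W(X,Z)=(\alpha XZ+\beta-X-Z)^2-4\gamma^2XZ .
\end{equation}
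Its discriminant with respect to $X$ is
\begin{equation}\label{DISC}
16\gamma^2Z\,[\gamma^2Z-(\alpha Z-1)(\beta-Z)]=16\gamma^2\alpha\,Z(Z-1/A)(Z-1/B).
\end{equation}
Up to a square factor, $R_+(x)$ equals $E(x^2)$, where $E(X)=W(X,A)W(X,B)$. The symmetry $(x,y)\to(1/y,1/x)$ of $\Gamma$ makes the conditions on $R_-$ in (II) equivalent to those on $R_+$. So $R_+$ or $R_+\Delta_-$ must be a square. In other words, the set of non-zero roots of $E$ of odd multiplicity is either empty or $\{A,B\}$.

Since $A<1/B$, Eq.~(\ref{DISC}) shows that $W(X,A)$ has two distinct real roots. If $B>1$, then $1/B<B<1/A$ and $W(X,B)$ has two non-real roots. These would be simple roots of $E$, which is impossible. Hence $B\le1$, and $E$ has degree four. The point $X=0$ is a root of $W(X,Z)$ only for $Z=\beta$, and it is then simple. As $E$ has an even number of roots of odd multiplicity, it follows that $E(0)\neq0$.

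If $B<1$, both factors of $E$ have simple roots. They are then either proportional, or they share one root $C\notin\{0,A,B\}$ and their other roots are $A$ and $B$ in some order. Together with $B=1$, this leaves four cases.

\smallskip
(a) \emph{$B=1$.} Here $A=\alpha/\beta$ and $\gamma^2=(1-\alpha)(1-\beta)$. The polynomial $W(X,1)$ is a perfect square, so the roots of $W(X,A)$ must be $1$ and $A$. By symmetry $A$ is the double root of $W(X,1)$, which gives $A=(1-\beta)/(1-\alpha)$. Therefore $\alpha+\beta=1$ and $\gamma^2=r<1/4$. The equation $W(A,A)=0$ becomes
\begin{equation}
4r^3-(1-5r)^2=(4r-1)(r^2-6r+1)=0,
\end{equation}
so that $|\gamma|=\sqrt2-1$. One of the numbers (\ref{TAU}) is then $(1+2|\gamma|)/(1+|\gamma|)=2-1/\sqrt2$. This is not an algebraic integer.

\smallskip
(b) \emph{$W(X,A)$ and $W(X,B)$ are proportional.} In terms of $\zeta=(\beta-Z)/(\alpha Z-1)$ we have
\begin{equation}
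\frac{W(X,Z)}{(\alpha Z-1)^2}=X^2+\left[2\zeta-\frac{4\gamma^2(\beta+\zeta)(1+\alpha\zeta)}{(1-r)^2}\right]X+\zeta^2 .
\end{equation}
The values of $\zeta$ at $A$ and $B$ are distinct, so they must be opposite, and the part of the bracket that is odd in $\zeta$ must vanish. By (\ref{AB}) these two conditions read
\begin{equation}
-(1+r)\kappa=2(\alpha^2+\beta^2),\qquad 2(1+r)\gamma^2=(1-r)^2 .
\end{equation}
With $s=(1+r)/(1-r)>1$ they give
\begin{equation}
\delta=\frac1{(s+1)^2},\qquad\omega=\frac{2s-1}{s(s+1)},\qquad\Omega=\frac1{s^2(s+1)^3},
\end{equation}
and (\ref{SP}) becomes
\begin{equation}
\tau_++\tau_-=4s^2-2s,\qquad\tau_+\tau_-=\frac{s^2}{s+1}.
\end{equation}
The second relation shows that $s$ is an algebraic integer. Any conjugate $s'$ is real by the first relation, and exceeds $-1$ by the second. The conjugates of $(4-\tau_+)(4-\tau_-)$ are non-negative, so
\begin{equation}
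16+8s'-16s'^2+\frac{s'^2}{s'+1}\ge0 .
\end{equation}
For $s'>0$ this implies $16+9s'-16s'^2>0$, and hence $s'<1.321$. On the interval $(-1,1.321)$ we have $|s'^3-s'|<1$. An algebraic integer whose conjugates all have modulus less than one is zero. Thus $s^3=s$, contrary to $s>1$.

\smallskip
(c) \emph{$W(A,B)=W(A,C)=W(B,C)=0$.} Let $s_1,s_2,s_3$ be the elementary symmetric functions of $A,B,C$. The three equations say that $A,B,C$ are roots of
\begin{equation}
[X^2+(\beta-s_1)X+\alpha s_3]^2-4\gamma^2s_3X .
\end{equation}
The constant term shows that the fourth root is $\alpha^2s_3$. The coefficients of $X^3$, $X^2$ and $X$ then give in turn
\begin{equation}
s_1=2\beta+\alpha^2s_3,\qquad s_2=\beta^2+2\alpha s_3,\qquad4\gamma^2=(1-r)^2 .
\end{equation}
By (\ref{AB}) the equation $W(A,B)=0$ now reads $\alpha^2+\beta^2+\kappa=(1-r)\rho$, where $\rho$ is one of the two square roots of $r$. It follows that
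\begin{equation}
\begin{gathered}
\delta=\tfrac14(1-r)(1+\rho)(3+\rho),\qquad\omega=\tfrac14(1-r)(3+r),\\
\Omega=\tfrac18(1-r)^3(1-\rho)(3+\rho).
\end{gathered}
\end{equation}
With $\varepsilon=(1+\rho)/(2-2\rho)>0$, Eq.~(\ref{SP}) becomes
\begin{equation}
\tau_++\tau_-=1+2\varepsilon+4\varepsilon^2,\qquad\tau_+\tau_-=\varepsilon+4\varepsilon^2 .
\end{equation}
Hence $\varepsilon=\tau_++\tau_--\tau_+\tau_--1$ is an algebraic integer with real conjugates. They lie in $[-4/3,3/4]$, because $(4-\tau_+)(4-\tau_-)=(3-4\varepsilon)(4+3\varepsilon)$. On this interval $|\varepsilon^2(\varepsilon+1)|\le63/64$. As in (b) we conclude that $\varepsilon^2(\varepsilon+1)=0$, contrary to $\varepsilon>0$.

\smallskip
(d) \emph{$W(X,A)$ has roots $A,C$ and $W(X,B)$ has roots $B,C$.} Both polynomials have positive leading coefficients. The identity $W(B,A)=W(A,B)$ then shows that $B-C$ and $C-A$ have the same sign. Thus $A<C<B<1$.

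We follow paths backwards in the squared variable, where the predecessors of $Y$ are the roots of $W(X,1/Y)$. We claim that every $Y$ outside ${\cal D}=\{A,B,1/C\}$ has a predecessor outside ${\cal D}$. For $Y=1/A$ and $Y=1/B$ we take $C$. No other $Y\notin{\cal D}$ has $A$ or $B$ as a predecessor. If $Y\ne0,\infty$, it has two distinct predecessors by (\ref{DISC}), and one of them differs from $1/C$. The predecessors of $0$ and $\infty$ are $1/\alpha$ and $\beta$. They differ from $1/C$, since (\ref{DISC}) is positive at these two points and negative at $1/C$. This proves the claim.

Starting from $Y=1/A$ we obtain an infinite backward path that begins at a point $z\in\cB_+$ and never meets $\cB_-$. Suppose that $K_n$ has degree $2^n$. The local branches of $\Gamma$ along this path embed $K_n$ in the field of Laurent series in $x_n-z$. There $\Delta_+(x_n)$ has a simple zero, so it is not a square, and $K_{n+1}$ has degree $2^{n+1}$. By induction $\Gamma$ is transitive, contrary to our assumption.

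\smallskip
All four cases are impossible, and the proof is complete.

\begin{thebibliography}{99}
\bibitem{BA} R.J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, London, 1982.
\bibitem{FW} C. Fan and F.Y. Wu, Phys. Rev. B {\bf 2} (1970) 723.
\bibitem{KR} S. Krinsky, Phys. Lett. A {\bf 39} (1972) 169.
\bibitem{SU} B. Sutherland, J. Math. Phys. {\bf 11} (1970) 3183.
\bibitem{KA} P.W. Kasteleyn, in \emph{Fundamental Problems in Statistical Mechanics III}, ed. E.G.D. Cohen, North-Holland, 1975.
\bibitem{GM} W. Galleas and M.J. Martins, \emph{Yang-Baxter equation for the asymmetric eight-vertex model}, arXiv:nlin/0303036.
\bibitem{KI} I.M. Krichever, \emph{Baxter's equations and algebraic geometry}, Funct. Anal. Appl. {\bf 15} (1981) 92.
\bibitem{KS} Sh. Khachatryan and A. Sedrakyan, arXiv:1208.4339.
\bibitem{CL} L. Corcoran and M. de Leeuw, arXiv:2306.10423.
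\bibitem{LP} M. de Leeuw and V. Posch, arXiv:2411.18685.
\bibitem{MA} H. Meyer, J.-C. Angl\`es d'Auriac and J.-M. Maillard, arXiv:cond-mat/9609157.
\bibitem{SH} N. Shiraishi, Europhys. Lett. {\bf 128} (2019) 17002.
\bibitem{SC} M. Sanatani, Y. Chiba and N. Shiraishi, arXiv:2411.02163.
\bibitem{I1} \emph{Absence of finite-range additive conserved quantities in the three-dimensional Ising transfer matrix: a Lorentz-geometric approach}, arXiv:2612.32158.
\bibitem{I2} \emph{Is the three-dimensional Ising model integrable?}, arXiv:2612.48504.
\bibitem{FN} M. Fannes, B. Nachtergaele and R.F. Werner, Comm. Math. Phys. {\bf 144} (1992) 443.
\bibitem{HP} E. Hallouin and M. Perret, arXiv:1212.3465.
\bibitem{KM} R. Krishnamoorthy, \emph{Correspondences without a core}, arXiv:1704.00335.
\bibitem{WM} G. Willis, Math. Ann. {\bf 300} (1994) 341; R.G. M\"oller, Canad. J. Math. {\bf 54} (2002) 795.
\end{thebibliography}

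\end{document}
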